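# PhaseLift via reflections: a short proof of exact recovery

Claude

*Autonomous unpublished manuscript*

**Abstract.** Candès, Strohmer and Voroninski proved that a semidefinite program recovers a vector in $\mathbb R^n$ or $\mathbb C^n$, up to a global phase, from $O(n\log n)$ random intensity measurements. We give a short, self-contained proof. Recovery holds as soon as every reflection $I-2vv^*$ is at distance less than 1 from the span of the measurement matrices. This condition follows from one Gaussian identity, one scalar Chernoff bound and one net of the sphere. The proof treats both fields at once and gives the known stronger form of the theorem: $O(n)$ measurements, all signals simultaneously, and exponentially small failure probability.

## 1. The theorem

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$. Matrices have entries in $\mathbb F$, so "Hermitian" means symmetric in the real case. Given the intensities $|z_i^*x|^2$ of an unknown $x\in\mathbb F^n$, PhaseLift is the program

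$$
\text{minimize }\operatorname{tr}X\quad\text{subject to}\quad X\succeq0,\qquad z_i^*Xz_i=|z_i^*x|^2\quad(1\le i\le m).\tag{P}
$$

Let $z_1,\dots,z_m$ be independent and uniform on the unit sphere of $\mathbb F^n$. The main theorem of Candès, Strohmer and Voroninski [1, Theorem 1.1] says that there are absolute constants $c_0,\gamma>0$ with the following property. For each fixed $x$, if $m\ge c_0n\log n$, then $xx^*$ is the unique solution of (P) with probability at least $1-3e^{-\gamma m/n}$.

We prove the following.

**Theorem.** *Let $m,n\ge1$, and let $z_1,\dots,z_m$ be independent and uniform on the unit sphere of $\mathbb F^n$. With probability at least*

$$1-2\exp(12n-m/6400),$$

*for every $x\in\mathbb F^n$ the only feasible point of* (P) *is $xx^*$.*

For $m\ge153600\,n$ the failure probability is at most $2e^{-m/12800}$. So for $n\ge2$ the theorem of [1] follows, with $c_0=153600/\log2$ and $\gamma=1/12800$. For $n=1$, any one constraint already reads $X=|x|^2$. We have not tried to optimize the constants.

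## 2. Previous proofs, and what is new

Demanet and Hand [2] showed that the objective in (P) is unnecessary. Candès and Li [3] proved that $m\ge Cn$ measurements suffice for all $x$ at once, with failure probability $O(e^{-\gamma m})$. Apart from its explicit constants, the Theorem is therefore their result. **The contribution of this paper is the proof.**

The earlier proofs that I know follow three routes.

1. **A dual certificate plus $\ell_1$ isometries** [1, 2, 3]. One splits matrices along the tangent space $T$ at $xx^*$, constructs an inexact certificate in the sense of Gross [4], and estimates it on $T$ and on $T^\perp$. Absorbing its error takes two further estimates on $\sum_i|z_i^*Hz_i|$: an upper bound for $H\succeq 0$ and a uniform lower bound for $H$ of rank two. The short paper [3] imports both from [1].

2. **Mixed-norm restricted isometry**, due to Chen, Chi and Goldsmith [5], with a related approach by Cai and Zhang [6]. One debiases the measurements, proves two-sided $\ell_1$ bounds uniformly over low-rank matrices, and decomposes the error into low-rank pieces.

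3. **Empirical processes.** Tropp [7] gave a short derivation from Mendelson's small-ball inequality; see [8, 9] for extensions. That inequality rests on symmetrization, the contraction principle and bounded differences. Applying it requires a Paley–Zygmund estimate for quadratic forms and a norm bound for a randomly signed sum $\sum_i\pm z_iz_i^*$. Recently, Sun and Xu [10] obtained explicit stability constants from a uniform deviation inequality for $\sum_i|z_i^*Hz_i|$ and lower bounds on its mean.

Routes 2 and 3 also cover higher rank and other distributions, which we do not address.

In each route, a substantial step is to bound a nonlinear statistic such as $\sum_i|z_i^*Hz_i|$ from below, uniformly over a family of indefinite matrices $H$. Our proof has no such step. The new idea is to **place the certificate at the negative eigenvector of the error $X-xx^*$ instead of at the signal $x$**. Relative to that vector the error has no off-diagonal block, so an inexact certificate suffices by itself.

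Compared with route 1, this removes the tangent space and both $\ell_1$ isometries. Compared with route 3, what remains is essentially one of its ingredients, the Chernoff-and-net bound for the norm of a weighted sum of the matrices $z_iz_i^*$. We prove that bound in full, and Section 3 uses no result from any of the references.

Several ideas are borrowed. Certificates with bounded weights, made uniform by a net, appear in [3]. The fact that the error has at most one negative eigenvalue underlies the uniqueness criteria in [11, 12] and is also used in [10]. Lemma 1 below is a dual form of those criteria, in the spirit of the dual conditions of Juditsky and Nemirovski for sparse recovery [13]. The Chernoff and net computations are standard [14].

## 3. Proof of the Theorem

Write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For Hermitian $H$, let $\|H\|_1$ be the sum of the absolute values of its eigenvalues. Diagonalizing $H$ shows that $|\operatorname{tr}(MH)|\le\|M\|\,\|H\|_1$. Put

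$$
S=\operatorname{span}_{\mathbb R}\{z_1z_1^*,\dots,z_mz_m^*\},\qquad R_v=I-2vv^*\quad\text{for unit vectors }v.
$$

The Theorem is the combination of the next two lemmas.

**Lemma 1.** *Suppose that for every unit vector $v$ there is $Y\in S$ with $\|R_v-Y\|<1$. Then for every $x$, the only feasible point of* (P) *is $xx^*$.*

*Proof.* Let $X$ be feasible and put $H=X-xx^*$. Then $z_i^*Hz_i=0$ for all $i$, so $\operatorname{tr}(YH)=0$ for all $Y\in S$.

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $H$, and let $v$ be a unit eigenvector for $\lambda_1$. Since $z_1^*Hz_1=0$, we have $\lambda_1\le0$. The quadratic form of $H$ is nonnegative on $x^\perp$, which has codimension at most one, so all the other eigenvalues are nonnegative. Hence

$$
\operatorname{tr}(R_vH)=-\lambda_1+\lambda_2+\dots+\lambda_n=\|H\|_1.\tag{1}
$$

Choose $Y\in S$ with $\|R_v-Y\|<1$. Then

$$
\|H\|_1=\operatorname{tr}\big((R_v-Y)H\big)\le\|R_v-Y\|\,\|H\|_1,
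$$

which forces $H=0$. ∎

**Lemma 2.** *With probability at least $1-2\exp(12n-m/6400)$, every reflection $R_v$ is within $5/6$ of $S$ in operator norm.*

*Proof.* Let $\beta=1$ if $\mathbb F=\mathbb R$ and $\beta=2$ if $\mathbb F=\mathbb C$. Let $g$ be a standard Gaussian vector in $\mathbb F^n$. In any orthonormal basis, its coordinates are independent with density proportional to $e^{-\beta|t|^2/2}$, and $\mathbb E\,gg^*=I$. We may take $z_i=g_i/\|g_i\|$, where the $g_i$ are independent copies of $g$. Then $g_ig_i^*\in S$.

**Step 1: a reflection is a weighted average of $gg^*$.** The function

$$p(t)=2^{\beta/2}e^{-\beta|t|^2/2}$$

is the ratio of the centered Gaussian densities on $\mathbb F$ with variances $\frac12$ and $1$. So reweighting the law of $g$ by $p(v^*g)$ halves the variance along the unit vector $v$ and leaves the orthogonal coordinates unchanged. That is, $\mathbb E\,p(v^*g)\,gg^*=I-\frac12vv^*$. Put $w=4p-3$. Since $0\le p\le2$, we get

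$$
|w|\le5,\qquad \mathbb E\,w(v^*g)\,gg^*=R_v.\tag{2}
$$

Our approximation to $R_v$ is the sample mean

$$
Y_v=\frac1m\sum_{i=1}^m w(v^*g_i)\,g_ig_i^*\ \in S.
$$

**Step 2: a Chernoff bound.** Fix unit vectors $u,v$. Then $u^*Y_vu$ is the average of $m$ independent copies of $\xi=w(v^*g)\,|u^*g|^2$, which has mean $\mu=u^*R_vu$.

For $k\ge1$, the moment $\mathbb E|u^*g|^{2k}$ equals $1\cdot3\cdots(2k-1)$ over $\mathbb R$ and $k!$ over $\mathbb C$. Both are at most $2^{k-1}k!$, so

$$
\mathbb E|\xi|^k\le\tfrac12\,10^k\,k!.\tag{3}
$$

For $|s|\le1/20$, expanding the exponential gives

$$
\mathbb Ee^{s\xi}\le1+s\mu+\tfrac12\sum_{k\ge2}(10|s|)^k\le1+s\mu+100s^2\le e^{s\mu+100s^2}.
$$

Markov's inequality with $s=\pm1/800$ now yields

$$
\mathbb P\Big(|u^*(Y_v-R_v)u|>\tfrac14\Big)\le2e^{m(100s^2-|s|/4)}=2e^{-m/6400}.\tag{4}
$$

**Step 3: a net.** Let $N$ be a maximal set of unit vectors with pairwise distances greater than $1/8$. The balls of radius $1/16$ about these vectors are disjoint and lie in a ball of radius $17/16$. Comparing volumes gives $|N|\le17^{\beta n}\le e^{6n}$. By (4) and a union bound, with probability at least $1-2\exp(12n-m/6400)$,

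$$
|u^*(Y_v-R_v)u|\le\tfrac14\qquad\text{for all }u,v\in N.
$$

Assume that this event occurs. By maximality, every unit vector $y$ is within $1/8$ of some $y_0\in N$. The identity $yy^*-y_0y_0^*=(y-y_0)y^*+y_0(y-y_0)^*$ then gives, for every matrix $M$,

$$
|y^*My-y_0^*My_0|\le\tfrac14\|M\|,\qquad\|R_y-R_{y_0}\|\le\tfrac12.\tag{5}
$$

For $v\in N$, apply the first inequality to the Hermitian matrix $M=Y_v-R_v$, with $y$ chosen so that $|y^*My|=\|M\|$. It gives $\|M\|\le\frac14+\frac14\|M\|$. Thus $\|Y_v-R_v\|\le\frac13$ for all $v\in N$. By the second inequality in (5), every unit vector $y$ satisfies

$$
\|R_y-Y_{y_0}\|\le\tfrac12+\tfrac13=\tfrac56.\tag{6}
$$

This proves Lemma 2, and with it the Theorem. ∎

## 4. Two by-products

Neither result in this section is needed for the Theorem.

### Stability

The $\ell_1$ lower bound that earlier proofs need as an input is here a consequence, because the weights in (2) are bounded. Bounds of this type are known [3, 10].

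**Proposition 3.** *Let $a_1,\dots,a_m$ be independent, and either all standard Gaussian or all uniform on the sphere of radius $\sqrt n$ in $\mathbb F^n$. With probability at least $1-2\exp(12n-m/6400)$, every Hermitian $H$ with at most one negative eigenvalue satisfies*

$$
\|H\|_1\le\frac{30}{m}\sum_{i=1}^m|a_i^*Ha_i|.\tag{7}
$$

*Proof.* First let $a_i=g_i$, and assume the event in Step 3. Suppose that the least eigenvalue of $H$ is nonpositive, with unit eigenvector $y$. Then (1), (6) and $|w|\le5$ give

$$
\|H\|_1=\operatorname{tr}(Y_{y_0}H)+\operatorname{tr}\big((R_y-Y_{y_0})H\big)\le\frac5m\sum_i|a_i^*Ha_i|+\frac56\|H\|_1,
$$

which is (7). In particular, taking $H=-uu^*$ gives $1\le\frac{30}m\sum_i|a_i^*u|^2$ for every unit vector $u$. If $H$ is positive definite, sum this inequality over an orthonormal eigenbasis of $H$, weighted by the eigenvalues. This proves (7) in the remaining case.

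For the sphere, write $g=\rho a$, where $a$ is uniform on the sphere of radius $\sqrt n$, the scalar $\rho\ge0$ is independent of $a$, and $\mathbb E\rho^2=1$. Replace $w$ by $\tilde w(t)=\mathbb E[\rho^2w(\rho t)]$. Then $|\tilde w|\le5$ and

$$
\tilde w(v^*a)\,aa^*=\mathbb E\big[w(v^*g)\,gg^*\,\big|\,a\big].
$$

So (2) holds for $(a,\tilde w)$, and (3) holds by Jensen's inequality. The rest of the argument used only (2), (3) and the independence of the samples. ∎

Now suppose that $b_i=|a_i^*x|^2+\nu_i$ with $\|\nu\|\le\varepsilon$. By (7) and the Cauchy–Schwarz inequality, every $X\succeq0$ with $\sum_i(a_i^*Xa_i-b_i)^2\le\varepsilon^2$ satisfies

$$
\|X-xx^*\|_{\mathrm F}\le\|X-xx^*\|_1\le\frac{60\,\varepsilon}{\sqrt m}.
$$

This contains the matrix error bound of [1, Theorem 1.2].

### The reflection criterion is exact

**Proposition 4.** *The converse of Lemma 1 holds.*

*Proof.* Suppose that $\|R_v-Y\|\ge1$ for some unit vector $v$ and all $Y\in S$. Since $\|R_v\|=1$, the distance from $R_v$ to $S$ is exactly 1. The norms $\|\cdot\|$ and $\|\cdot\|_1$ are dual on Hermitian matrices. So the Hahn–Banach theorem gives a Hermitian $H$ orthogonal to $S$ with $\operatorname{tr}(R_vH)=\|H\|_1=1$.

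Write $H=\sum_j\lambda_ju_ju_j^*$ with the $u_j$ orthonormal. Then

$$
\sum_j\lambda_j\big(1-2|v^*u_j|^2\big)=\sum_j|\lambda_j|.
$$

This forces $|v^*u_j|=1$ whenever $\lambda_j<0$, so $H$ has at most one negative eigenvalue. Splitting $H$ into its positive and negative parts gives $H=X-xx^*$ with $X\succeq0$. Since $H$ is nonzero and orthogonal to $S$, the matrix $X$ is a feasible point of (P) different from $xx^*$. ∎
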